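# A short proof of the Holm–Jørgensen theorem on duality pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holm and Jørgensen proved that, under suitable closure conditions, the left half of a duality pair is preenveloping, is covering, and belongs to a perfect cotorsion pair. We give a short proof that uses no earlier theorem on covers or envelopes. A counting lemma replaces both the Bican–El Bashir theorem and the Eklof–Trlifaj theorem. A single construction then produces both the covers and the envelopes.

## 1. Introduction

Let $R$ be a ring with identity. Modules are left modules unless stated otherwise, and classes are closed under isomorphism. Direct sums and products may be empty. Write $M^*=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$.

A *duality pair* $(\mathsf M,\mathsf C)$ consists of a class $\mathsf M$ of left modules and a class $\mathsf C$ of right modules such that $M\in\mathsf M\iff M^*\in\mathsf C$, and such that $\mathsf C$ is closed under direct summands and finite direct sums.

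A map $f\colon X\to N$ with $X\in\mathsf M$ is an *$\mathsf M$-precover* if every map from a member of $\mathsf M$ to $N$ factors through $f$. It is a *cover* if, moreover, every endomorphism $g$ of $X$ with $fg=f$ is invertible. *Preenvelopes* and *envelopes* are defined dually. A class is *covering* if every module has a cover by it, and similarly for the other notions.

The symbol $\perp$ denotes orthogonality for $\operatorname{Ext}^1_R$. The pair $(\mathsf M,\mathsf M^\perp)$ is a *perfect cotorsion pair* if ${}^\perp(\mathsf M^\perp)=\mathsf M$, the class $\mathsf M$ is covering, and the class $\mathsf M^\perp$ is enveloping.

**Theorem** (Holm–Jørgensen [HJ2, Theorem 3.1]). *Let $(\mathsf M,\mathsf C)$ be a duality pair. Then $\mathsf M$ is closed under pure submodules, pure quotients and pure extensions. Furthermore:*

* **(a)** *If $\mathsf M$ is closed under products, then it is preenveloping.*
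* **(b)** *If $\mathsf M$ is closed under direct sums, then it is covering.*
* **(c)** *If $\mathsf M$ is closed under direct sums and extensions and contains $R$, then $(\mathsf M,\mathsf M^\perp)$ is a perfect cotorsion pair.*

### Previous proofs

The closure statement is easy, and (a) is a short argument of Rada and Saorín [RS]. The difficulty lies in (b) and (c), which [HJ2] obtains by quoting [HJ1].

For (b), [HJ1] uses two results. The first is the theorem of Bican and El Bashir [BEE, Theorem 5] that a submodule of small index in a large module contains a nonzero pure submodule. Its proof introduces "formal solutions", "heights" and their "realizations", and constructs a transfinite sequence of partitions of a cardinal. Schmeding [Sc] gives a detailed account, on which my comparison is based. El Bashir [EB] extended the theorem to Grothendieck categories by another argument, and the later treatments [Kr, PR] quote it as an input. The second result is Enochs's theorem [En] that a precovering class closed under direct limits is covering.

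For (c), [HJ1] uses the theorem of Enochs and López-Ramos on Kaplansky classes [EL, Theorem 2.9]. That route filters the members of $\mathsf M$ by small ones and applies the Eklof–Trlifaj theorem [ET]. It then makes the resulting approximations minimal by theorems of Enochs and Xu [Xu, §2.2]. Cox [Co] shortens the filtration step using elementary submodels. That approach still needs the small object argument [ET, SS], followed by the minimality theorems.

### What is new

The contribution is the proof of (b) and (c), which has two steps.

1. **Lemma 1** is a version of the Bican–El Bashir theorem relative to a submodule. We obtain the required pure submodule in one step, as the image of a difference $u-v$ of two maps. It is pure because it projects isomorphically onto a pure submodule of a quotient. This removes the formal solutions, heights, realizations and partitions.
2. **Proposition 2** constructs an object out of which every morphism splits. Because Lemma 1 is relative, covers and envelopes are two special cases of this object. We need no preliminary construction of precovers or special preenvelopes, no filtration of the members of $\mathsf M$, and no small object argument. Nor do we use the lemmas of Eklof and Wakamatsu.

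Several ideas are borrowed. Factoring out a maximal pure submodule, and subtracting maps that agree modulo a given submodule, come from [BEE]. Closing a set under realizations of types is standard in model theory. The chain in Proposition 2 is a variant of Enochs's argument, with kernels stabilized as in [PR, §2]. The final pushout is Salce's [Sa], and the closure statement and (a) are proved as in [HJ2] and [RS].

## 2. Purity

Throughout, $\lambda=|R|+\aleph_0$. Apart from basic algebra and cardinal arithmetic, we use only the textbook equivalence of the following definitions of a *pure* submodule $K\subseteq X$ (see [JL, Chapter 6]):

* every finite system of linear equations with constants in $K$ that is solvable in $X$ is solvable in $K$;
* $Q\otimes_RK\to Q\otimes_RX$ is injective for every right module $Q$;
* every map from a finitely presented module to $X/K$ lifts to $X$;
* the sequence $0\to(X/K)^*\to X^*\to K^*\to0$ splits.

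In this case $X/K$ is a *pure quotient* of $X$. A *pure monomorphism* is an injective map with pure image. We record five standard consequences.

**(P1)** If a composite $gh$ is a pure monomorphism, so is $h$. This follows by tensoring.

**(P2)** The union of a chain of pure submodules is pure, since a finite system has finitely many constants.

**(P3)** If $K\subseteq L\subseteq X$, with $K$ pure in $X$ and $L/K$ pure in $X/K$, then $L$ is pure in $X$. Indeed, a map from a finitely presented module to $X/L$ lifts first to $X/K$ and then to $X$.

**(P4)** A direct limit $\varinjlim X_i$ is a pure quotient of $\bigoplus X_i$, since a map from a finitely presented module to the limit factors through some $X_i$.

**(P5)** Every subset $Y$ of a module $X$ lies in a pure submodule of cardinality at most $|Y|+\lambda$. To see this, start with the submodule generated by $Y$. Adjoin one solution of each finite system over it that is solvable in $X$. Repeat $\omega$ times and take the union.

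## 3. Small quotients

In this section and the next, fix modules $S$ and $N$, and put
$$\mu=(|S|+|N|)^\lambda .$$
Then $\mu^\lambda=\mu\ge 2^\lambda\ge\lambda^+$.

**Lemma 1.** *Let $X\supseteq S$ be a module and $f\colon X\to N$ a homomorphism. There is a submodule $K\subseteq\ker f$ such that $K\to X/S$ is a pure monomorphism and $|X/K|\le\mu$.*

*Proof.* Call a submodule $K\subseteq\ker f$ *admissible* if $K\to X/S$ is a pure monomorphism. By (P2) and Zorn's lemma there is a maximal admissible $K$. Pass to $X/K$, with its copy of $S$ and the induced map to $N$. If $L/K$ is admissible there, then $L\cap S\subseteq K\cap S=0$, and $L$ is admissible in $X$ by (P3) applied in $X/S$. Hence $L=K$. So we may assume that $X$ has no nonzero admissible submodule, and we must show that $|X|\le\mu$.

Let $F$ be the free module on $\lambda$ generators, so $|F|\le\lambda$. Define the *type* of a homomorphism $u\colon F\to X$ over a submodule $A\subseteq X$ to be the pair
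$$\bigl(\,fu,\ \ u|_{u^{-1}(A)}\,\bigr).$$
It consists of a function $F\to N$ and a partial function from $F$ to $A$. So if $|A|\le\mu$, there are at most $\mu^\lambda=\mu$ types over $A$.

Define submodules $A_\alpha\subseteq X$ for $\alpha<\lambda^+$, starting with $A_0=S$ and taking unions at limit ordinals. To get $A_{\alpha+1}$, choose one map $F\to X$ of each type that occurs over $A_\alpha$, and add the images of these maps to $A_\alpha$. Each $A_\alpha$ has cardinality at most $\mu$, and so does their union $A$. We claim that $A=X$.

Suppose not. By (P5), $X/A$ has a nonzero pure submodule $P$ with $|P|\le\lambda$. Lift a surjection $F\to P$ to a map $u\colon F\to X$. Since $\lambda^+$ is regular, $u(F)\cap A$ lies in some $A_\alpha$, so $u^{-1}(A)=u^{-1}(A_\alpha)$. Let $v$ be the chosen map with the same type as $u$ over $A_\alpha$. Then
$$v(F)\subseteq A,\qquad fv=fu,\qquad v=u\ \text{ on }u^{-1}(A).$$

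Put $D=(u-v)(F)$. Then $D\subseteq\ker f$, and the image of $D$ in $X/A$ is $P$. Also $D\cap A=0$: if $u(x)-v(x)\in A$, then $u(x)\in A$, and hence $u(x)=v(x)$. So the composite
$$D\longrightarrow X/S\longrightarrow X/A$$
is a pure monomorphism with image $P\neq0$. By (P1), $D$ is a nonzero admissible submodule, a contradiction. ∎

## 4. An object out of which every morphism splits

Let $\mathsf M$ be a class closed under direct sums and pure quotients. Define a category $\mathcal K(S,N)$ as follows.

* An object is a module $X\supseteq S$ with $X/S\in\mathsf M$, together with a map $X\to N$.
* A morphism is a homomorphism that is the identity on $S$ and commutes with the maps to $N$.

The module $S$ with the zero map is an object. By (P4), $\mathsf M$ is closed under direct limits. Since direct limits are exact, $\mathcal K(S,N)$ has direct limits, computed on the underlying modules. Finally, every object $X$ has a morphism to an object of cardinality at most $\mu$. Indeed, the quotient $X/K$ from Lemma 1 is an object, because $X/(K+S)$ is a pure quotient of $X/S$.

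**Proposition 2.** *There is an object $X$ of $\mathcal K(S,N)$ such that every morphism out of $X$ has a left inverse in $\mathcal K(S,N)$. Every endomorphism of this object is invertible.*

*Proof.* The second assertion follows from the first, since a monoid in which every element has a left inverse is a group.

Suppose that every object is the source of a morphism with no left inverse. Composing with a further morphism cannot create a left inverse, so we may take the target to have cardinality at most $\mu$. Let $\kappa=\mu^{++}$. Starting with $X_0=S$ and taking direct limits at limit ordinals, build a direct system $(X_\alpha)_{\alpha\le\kappa}$ such that, for every $\alpha<\kappa$,
$$|X_{\alpha+1}|\le\mu\qquad\text{and}\qquad X_\alpha\to X_{\alpha+1}\ \text{ has no left inverse.}$$
Then $|X_\alpha|\le\mu^+$ for all $\alpha<\kappa$. Write $t_\alpha\colon X_\alpha\to X_\kappa$ for the canonical morphism. Since $\kappa$ is regular and exceeds $\mu^+$, we have two facts.

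1. *Some $t_{\alpha_0}$ with $\alpha_0<\kappa$ is surjective.* Every subset of $X_\kappa$ of cardinality at most $\mu^+$ lies in the image of a single $X_{\alpha+1}$, and so has cardinality at most $\mu$. Hence $|X_\kappa|\le\mu$, and $X_\kappa$ is itself such a subset.
2. *For each $\alpha<\kappa$ there is $\beta$ with $\alpha<\beta<\kappa$ such that $X_\alpha\to X_\beta$ kills $\ker t_\alpha$.* This kernel has at most $\mu^+$ elements, and each of them vanishes at some stage below $\kappa$.

Choose $\alpha_0<\alpha_1<\cdots$ below $\kappa$ so that $X_{\alpha_n}\to X_{\alpha_{n+1}}$ kills $\ker t_{\alpha_n}$. Put $\delta=\sup_n\alpha_n<\kappa$, so that $X_\delta=\varinjlim X_{\alpha_n}$. Then $t_\delta$ is injective by this choice, and surjective because $t_{\alpha_0}$ is. Thus $t_\delta^{-1}t_{\delta+1}$ is a left inverse of $X_\delta\to X_{\delta+1}$, a contradiction. ∎

## 5. Proof of the Theorem

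**Closure properties.** If $K$ is pure in $M$, then $M^*\cong K^*\oplus(M/K)^*$. By the definition of a duality pair, $M\in\mathsf M$ if and only if both $K$ and $M/K$ lie in $\mathsf M$.

**(a)** Fix a module $N$. By (P5), every map from $N$ to a member of $\mathsf M$ factors through a member of cardinality at most $|N|+\lambda$. Up to isomorphism, the maps $N\to M_i$ into members of this size form a set. The induced map $N\to\prod_iM_i$ is an $\mathsf M$-preenvelope.

**(b)** Fix a module $N$, and let $f\colon X\to N$ be the object of $\mathcal K(0,N)$ given by Proposition 2. Let $g\colon M\to N$ be a map with $M\in\mathsf M$. Then $(f,g)\colon X\oplus M\to N$ is an object, so the inclusion $X\to X\oplus M$ has a left inverse $r$ with $fr=(f,g)$. Hence $g=f\circ r|_M$, and $f$ is a precover. It is a cover by the second assertion of Proposition 2.

**(c)** The class $\mathsf M$ is covering by (b). Fix a module $S$, and let $X\supseteq S$ be the object of $\mathcal K(S,0)$ given by Proposition 2.

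Consider an extension $0\to X\to Y\to M\to0$ with $M\in\mathsf M$. Then $Y/S$ is an extension of $M$ by $X/S$, so it lies in $\mathsf M$. Thus $X\to Y$ is a morphism in $\mathcal K(S,0)$, and it splits. This shows that $X\in\mathsf M^\perp$.

Every map from $S$ to a module $B\in\mathsf M^\perp$ extends to $X$, because $\operatorname{Ext}^1_R(X/S,B)=0$. So $S\to X$ is an $\mathsf M^\perp$-preenvelope. It is an envelope by the second assertion of Proposition 2.

It remains to show that ${}^\perp(\mathsf M^\perp)\subseteq\mathsf M$, the reverse inclusion being trivial. Write $Z\in{}^\perp(\mathsf M^\perp)$ as $E/S$ with $E$ free, and take $X\supseteq S$ as above. The pushout $Y$ of $E\leftarrow S\to X$ fits into exact sequences
$$0\to E\to Y\to X/S\to0,\qquad 0\to X\to Y\to Z\to0 .$$
Since $\mathsf M$ contains the free modules, the first sequence gives $Y\in\mathsf M$. The second splits because $X\in\mathsf M^\perp$. So $Z$ is a direct summand of $Y$, and $Z\in\mathsf M$. ∎

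**Remark.** The proofs of (b) and (c) use the duality pair only to know that $\mathsf M$ is closed under pure quotients. For the class of flat modules, they give a complete proof that flat covers and cotorsion envelopes exist.

## Appendix. The applications

Theorems A and B of [HJ2] apply the Theorem to particular duality pairs, and those deductions are unchanged. For convenience we include the standard verification behind Theorem A (compare [Ch]). It is not used above, and no novelty is claimed for it.

Let $R\ne0$ be commutative noetherian and let $C$ be a semidualizing complex. Put $T=C\otimes^{\mathbf L}_R-$ and $G=\mathbf R\mathrm{Hom}_R(C,-)$. The *Auslander class* $\mathsf A$ consists of the modules $M$ for which $TM$ has bounded homology and the unit $M\to GTM$ is invertible. The *Bass class* $\mathsf B$ consists of those for which $GM$ has bounded homology and the counit $TGM\to M$ is invertible.

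**Corollary** ([HJ2, Theorem A]). *The pair $(\mathsf A,\mathsf A^\perp)$ is a perfect cotorsion pair, and both $\mathsf A$ and $\mathsf B$ are covering and preenveloping.*

*Proof.* Compute $T$ and $G$ with a resolution of $C$ by finitely generated projective modules that vanishes in low degrees. On bounded complexes, each degree of either functor then involves only finitely many terms of the resolution. Hence $T$ and $G$ commute with sums and products of families with uniformly bounded homology, and $(GY)^*\cong T(Y^*)$ when $Y$ has bounded homology. Adjunction gives $(TY)^*\cong G(Y^*)$ for all $Y$.

These isomorphisms identify the dual of the counit at $M$ with the unit at $M^*$. When $TM$ has bounded homology, they also identify the dual of the unit at $M$ with the counit at $M^*$. Therefore
$$M\in\mathsf A\iff M^*\in\mathsf B,\qquad M\in\mathsf B\iff M^*\in\mathsf A .$$
Both classes are closed under summands and, by the five lemma, under extensions. So $(\mathsf A,\mathsf B)$ and $(\mathsf B,\mathsf A)$ are duality pairs. Also $R\in\mathsf A$, since $C$ is semidualizing.

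For closure under sums and products, it suffices to bound the homology of $TM$ for $M\in\mathsf A$, and of $GM$ for $M\in\mathsf B$, uniformly in $M$. Suppose the homology of $C$ lies in degrees $[a,b]$, and let $0\ne M\in\mathsf A$. Let $t$ be the top degree of the homology of $TM$, and let $\mathfrak p$ be an associated prime of $H_t(TM)$. The complex $C_{\mathfrak p}$ is semidualizing, hence nonzero. If $i$ is the bottom degree of its homology, then
$$H_{t-i}(GTM)_{\mathfrak p}\cong\operatorname{Hom}_{R_{\mathfrak p}}\bigl(H_i(C)_{\mathfrak p},H_t(TM)_{\mathfrak p}\bigr)\neq0 ,$$
because the residue field is a quotient of the first argument and a submodule of the second. Since $GTM\cong M$, we get $t=i\le b$.

So $TM$ has homology in degrees $[a,b]$. By duality, $GM$ has homology in degrees $[-b,-a]$ for $M\in\mathsf B$. The Theorem now applies. ∎
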